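\documentclass[prd,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand\as{\alpha_{\rm S}}
\newcommand\ab{\bar\alpha_{\rm S}}
\newcommand\dy{\Delta y_{\rm fb}}
\newcommand\eps{\varepsilon}
\newcommand\Prob{\mathbb{P}}

\begin{document}

\title{Separating rapidity evolution from hardness ordering\\ in dijet production at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The observables proposed so far to distinguish high-energy resummation from
parton showers in dijet production rest on numerical differences between
particular calculations. In this paper we give an observable for which the
separation can be proved, at leading-logarithmic accuracy in the rapidity
span. It is the ratio of the numbers of events in which the transverse momentum
exchanged at mid-rapidity is softer, or harder, than both tagging jets by a
given factor. With high-energy resummation the ratio equals one to all orders,
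for any coupling, parton densities and cuts on the tagging jets. For a whole
class of hardness-ordered resummations it tends to zero as the factor grows,
even if all tree-level matrix elements are included. Furthermore, we show that
selecting events on the geometric mean of the tagging-jet momenta makes the
leading-logarithmic series converge at every rapidity span, and gives the
average number of jets, the three-jet rate and the azimuthal decorrelation
analytically, free of parton densities.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Two jets far apart in rapidity are often accompanied by further jets. Parton
showers generate this radiation in order of decreasing hardness. The BFKL
equation~\cite{BFKL,MN} and the {\tt HEJ} framework~\cite{HEJ} organize it in
rapidity. Knowing where the first description fails matters for every analysis
that vetoes jets in a wide rapidity interval.

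Alioli, Andersen, Oleari, Re and Smillie~\cite{Alioli} addressed this question
by studying the jet activity as a function of the rapidity difference $\dy$
between the most forward and the most backward jet. At $\dy\approx7$ they found
an average number of jets about 20\% above the next-to-leading order (NLO)
result with {\tt POWHEG+PYTHIA}, and 45\% above it with {\tt HEJ}. The two
resummations thus differ by a factor of about 1.2. A comparison of this kind
leaves open whether a different shower, or one merged with more matrix
elements, would close the gap.

In this paper we construct an observable for which the gap cannot be closed in
this way. Let $p_<$ and $p_>$ be the smaller and the larger transverse momentum
of the two outermost (tagging) jets. Let $|q_c|$ be the modulus of the total
transverse momentum of all particles more forward than the midpoint of their
rapidities. For $0<\eps<1$ we define
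\begin{equation}
\label{eq:R}
R(\eps)=\frac{\sigma_{\rm valley}}{\sigma_{\rm peak}}
\equiv\frac{\sigma(|q_c|<\eps\,p_<)}{\sigma(|q_c|>p_>/\eps)}\,.
\end{equation}
Our main result is that rapidity evolution gives $R(\eps)=1$ identically, while
every hardness-ordered description, in the sense defined in
section~\ref{sec:compare}, gives $R(\eps)\to0$ as $\eps\to0$. One prediction
has no free parameter, and the other differs from it by an unbounded factor.
As a second result, we find a symmetric event selection that needs no
asymmetric cut and for which the three observables studied against $\dy$ in
Ref.~\cite{Alioli} can be computed analytically.

We work throughout in the leading-logarithmic (LL) limit, $\as\to0$ at fixed
\begin{equation}
\eta=\ab\,\dy\,,\qquad \ab=C_A\as/\pi\,.
\end{equation}
For jets of 35~GeV one has $\ab\approx0.13$, so the LHC covers
$\eta\lesssim1.2$. No event generator has been run for this study.

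The paper is organized as follows. In section~\ref{sec:dijets} we review
earlier analyses and set up the LL cross section. In section~\ref{sec:cuts} we
study the convergence of its expansion for different cuts. In
section~\ref{sec:compare} we derive the all-order predictions and compare the
two resummations. We conclude in section~\ref{sec:concl}. The bounds on
hardness-ordered cross sections are proved in the appendix.

\section{Dijet production at large rapidity separation}
\label{sec:dijets}

\subsection{Existing analyses}

ATLAS and CMS have measured jet vetoes and azimuthal decorrelations over wide
rapidity spans~\cite{ATLAS,CMS}. The CMS decorrelations are described by
next-to-leading-logarithmic (NLL) BFKL calculations with optimized
scales~\cite{DSW,Caporale}, but also by some parton showers. This has prompted
more exclusive proposals. Multijet event shapes showed limited sensitivity in a
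comparison of {\tt BFKLex} with {\tt POWHEG+PYTHIA}~\cite{Baldenegro}.
Rank-ordered jet rapidities show differences between {\tt BFKLex} and
{\tt PYTHIA} that survive scale and tune variations~\cite{Cerci}. For three-jet
events with no requirement on the span, the total-variation distance between
the two predictions is about 0.1. Like Ref.~\cite{Alioli}, these studies compare
specific programs.

On the analytic side, all-order jet rates are known for deep-inelastic
scattering at small $x$~\cite{Webber,EW}. In hadronic dijet production with the
usual cuts, the parton densities strongly affect the jet
multiplicity~\cite{AS}. The instability of NLO predictions with symmetric cuts
is also well known~\cite{FR,ADFSS,Alioli}, and negative NLO cross sections
caused by high-energy logarithms remain a practical problem~\cite{AJMS}.

\subsection{The high-energy limit}

We write transverse vectors as complex numbers. The tagging jets have
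rapidities $y_a>y_b$ and transverse momenta of moduli $p_a$ and $p_b$. We call
$q(y)$ minus the total transverse momentum of the partons with rapidity above
$y$. Going from $y_a$ to $y_b$, it takes the values
$q_a=q_0,q_1,\dots,q_n=q_b$, and jumps by $k_i=q_i-q_{i-1}$ at the rapidity
$y_i$ of the $i$th gluon. Thus $|q_{a,b}|=p_{a,b}$, and $q_c$ is the value of
$q(y)$ at $y=(y_a+y_b)/2$.

Our starting point is the exclusive LL cross
section~\cite{Schmidt,OS,ADFSS},
\begin{equation}
\label{eq:LL}
d\sigma=\frac{C_A^2\as^2}{2}F(x_a)F(x_b)\,dy_a\,dy_b\,
\frac{d^2q_a}{p_a^2p_b^2}\sum_{n\ge0}\,\prod_{i=1}^n
\left[\ab\,dy_i\frac{d^2k_i}{\pi|k_i|^2}\right]
\exp\left[-\ab\int_{y_b}^{y_a}\!dy\,\ln\frac{|q(y)|^2}{\lambda^2}\right].
\end{equation}
The $y_i$ are ordered, $|k_i|>\lambda$, and the infrared regulator $\lambda$ is
sent to zero. We have set $F=xg+\frac49\sum x(q+\bar q)$,
$x_a=p_ae^{y_a}/\sqrt s$ and $x_b=p_be^{-y_b}/\sqrt s$. The renormalization and
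factorization scales depend on the tagging jets only. The product in
eq.~\eqref{eq:LL} is the high-energy limit of the tree-level matrix elements,
and the exponential contains the virtual corrections. {\tt HEJ} is built to
reproduce this limit~\cite{HEJ}.

Prygarin, Madjuogang Sandeu and Shekh Yusuf~\cite{Prygarin}, extending
Ref.~\cite{MO}, showed that the rescaled BFKL Green function describes a random
walk with independent increments. We need this fact for the exclusive cross
section, so we recall the derivation. Define the steps $(s_i,\varphi_i)$ by
$q_i=q_{i-1}e^{s_i+i\varphi_i}$. Then
\begin{equation}
\label{eq:steps}
\kappa_i^2\equiv\frac{|k_i|^2}{|q_{i-1}||q_i|}=2(\cosh s_i-\cos\varphi_i)\,,
\qquad
\frac{d^2k_i}{\pi|k_i|^2}=\frac{|q_i|}{|q_{i-1}|}\,d\Pi_i\,,\qquad
d\Pi=\frac{ds\,d\varphi}{\pi\kappa^2}\,.
\end{equation}
The measure $\Pi$ is even in $s$. We need two of its integrals:
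\begin{align}
\label{eq:Psi}
\Psi_m(\gamma)&\equiv\int d\Pi\left(e^{\gamma s+im\varphi}-1\right)
=2\psi(\tfrac12)-\psi\!\left(\tfrac{1+m+\gamma}{2}\right)
-\psi\!\left(\tfrac{1+m-\gamma}{2}\right), && |{\rm Re}\,\gamma|<1\,,\\
\label{eq:V}
V(\gamma)&\equiv\int d\Pi\,\kappa^{2\gamma}
=\frac{\Gamma(\gamma)}{\Gamma(1-\gamma)}\,
\frac{\Gamma^2(\frac{1-\gamma}{2})}{\Gamma^2(\frac{1+\gamma}{2})}
=\frac1\gamma+4\ln2+O(\gamma)\,, && 0<{\rm Re}\,\gamma<1\,,
\end{align}
with $m=0,1,2,\dots$. The first follows from
$\int d\varphi\,e^{im\varphi}/(\pi\kappa^2)=e^{-m|s|}/\sinh|s|$, on expanding
$1/\sinh|s|$ in powers of $e^{-|s|}$. The second is the standard integral
\begin{equation}
\int\frac{d^2u}{\pi}\,|u|^{2a-2}|1-u|^{2b-2}
=\frac{\Gamma(a)\Gamma(b)\Gamma(1-a-b)}{\Gamma(1-a)\Gamma(1-b)\Gamma(a+b)}
\end{equation}
with $u=e^{s+i\varphi}$, $a=(1-\gamma)/2$ and $b=\gamma$.

Any infrared regulator may be used, provided that it is the same in the real
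and virtual terms. We choose $\kappa_i>\kappa_0$, that is
$\lambda=\kappa_0|q(y)|$ up to relative corrections of order $\kappa_0$. The
exponential in eq.~\eqref{eq:LL} becomes $\kappa_0^{2\eta}$. For small
$\kappa_0$ one has $\Pi(\kappa>\kappa_0)=-\ln\kappa_0^2+{\rm const}+o(1)$, and
the constant is the finite term of eq.~\eqref{eq:V}, namely $\ln16$. Hence
$\kappa_0^{2\eta}\simeq16^\eta\exp[-\eta\,\Pi(\kappa>\kappa_0)]$, where the last
factor normalizes a Poisson distribution of steps. The factors
$|q_i|/|q_{i-1}|$ multiply to $p_b/p_a$. We now introduce
\begin{equation}
P=\sqrt{p_ap_b}\,,\qquad S=\ln(p_b/p_a)=\sum_is_i\,.
\end{equation}
At fixed steps $d\ln p_a=d\ln P$. Integrating over the overall azimuth, we get
\begin{equation}
\label{eq:master}
d\sigma=\pi C_A^2\as^2\,F(x_a)F(x_b)\,dy_a\,dy_b\,\frac{dP}{P^3}\;
16^{\eta}\;d\Prob\,.
\end{equation}
Here $\Prob$ is the probability law of a Poisson process of steps, with
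intensity $\ab\,dy\,d\Pi$ between the tagging jets. Sums over steps converge
absolutely, since $\int d\Pi\min(1,\kappa)$ is finite. For the steps in a
rapidity interval of length $\tau/\ab$,
\begin{equation}
\label{eq:char}
\Big\langle\exp\sum_i(\gamma s_i+im\varphi_i)\Big\rangle=e^{\tau\Psi_m(\gamma)}\,.
\end{equation}

\subsection{Summary}

Equation~\eqref{eq:master} has two consequences that we use below. The
cross section has a simple form at fixed $P$, which suggests the selection of
section~\ref{sec:cuts}. It is also insensitive to the order of the steps, which
leads to the ratio $R$.

\section{Reliability of the fixed-order expansion}
\label{sec:cuts}

We begin with the usual cuts, $p_<>E$ and $p_>>Ee^{d}$, where $d\ge0$ measures
the asymmetry. The partonic cross section at fixed $\dy$ follows from
integrating $dP/P^3$. Relative to the Born term, this gives the weight
$W(S)=\min(e^{|S|},e^{2d-|S|})$, which obeys
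\begin{equation}
W''-W=2\delta(S)-2e^d\left[\delta(S-d)+\delta(S+d)\right].
\end{equation}
A Fourier transform and eq.~\eqref{eq:char} then give
\begin{equation}
\label{eq:asym}
\frac{\hat\sigma}{\hat\sigma_{\rm Born}}=\int_{-\infty}^{\infty}\frac{d\nu}{2\pi}\,
\frac{2e^d\cos(2\nu d)-1}{\nu^2+1/4}\,e^{\eta\chi(\nu)}\,,\qquad
\chi(\nu)=4\ln2+\Psi_0(2i\nu)\,.
\end{equation}
For $d=0$ this is the Mueller--Navelet result~\cite{MN}, whose expansion was
studied to all orders in Ref.~\cite{DDDP}.

At large $|\nu|$, $e^{\eta\chi}=e^{-2\gamma_E\eta}|\nu|^{-2\eta}[1+O(\nu^{-2})]$.
The non-oscillating part of eq.~\eqref{eq:asym} is therefore analytic for
${\rm Re}\,\eta>-1/2$ and has a pole at $\eta=-1/2$. For $d>0$ the oscillating
part is an entire function of $\eta$. To see this, use the symmetry in $\nu$,
split the cosine into $e^{\pm2i\nu d}$, and rotate the half-line $\nu>1$ to
$\nu=1\pm ir$, $r>0$. No pole of $\chi$ is crossed, $\chi$ grows only
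logarithmically, and the integrand decays exponentially for every complex $\eta$.

The radius of convergence is thus $1/2$, \emph{whatever the asymmetry}. An
asymmetric cut can improve the NLO term, as found in Ref.~\cite{Alioli}, but the
series still diverges for $\dy>1/(2\ab)\approx4$. The cause is the cusp of $W$
at $S=0$.

Salam and Slade~\cite{SS} traced the poor convergence of two-body decay cross
sections to the same linear dependence on the recoil, and cured it with a cut
on the product of the transverse momenta. We apply their idea to the tagging
jets, and select events at fixed
\begin{equation}
\label{eq:sel}
P\,,\qquad \dy\,,\qquad
\bar y=\frac{y_a+y_b}{2}+\frac12\ln\frac{p_a}{p_b}\,.
\end{equation}
A range in $p_ap_b$ was also used by D0~\cite{D0}, but it started at the square
of a symmetric single-jet cut, whose instability was retained~\cite{ADFSS}.

For dijets this selection has a further benefit. At fixed steps, the change from
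$(y_a,y_b)$ to $(\dy,\bar y)$ has unit Jacobian, and
$x_{a,b}=Pe^{\dy/2\pm\bar y}/\sqrt s$ do not depend on the steps. With the
scales set to $P$, the parton densities factor out of eq.~\eqref{eq:master}.
The selected hadronic events are distributed exactly according to $\Prob$, and
\begin{equation}
\label{eq:exp}
d\sigma/d\sigma_{\rm Born}=16^\eta=e^{4\ln2\,\ab\dy}\,.
\end{equation}
With the usual cuts this exponential emerges only at asymptotically large
$\eta$. Here it holds for all $\eta$.

In practice each jet must also exceed a threshold $zP$, with $z<1$. This
restricts $|S|<s_0=-2\ln z$, and gives
\begin{equation}
\label{eq:window}
\frac{d\sigma}{d\sigma_{\rm Born}}
=\int_{-\infty}^{\infty}d\nu\,\frac{\sin(2\nu s_0)}{\pi\nu}\,e^{\eta\chi(\nu)}
=1+\eta\left[4\ln2-2\ln\frac{1+z^2}{1-z^2}\right]+O(\eta^2)\,,
\end{equation}
where we used $\Pi(|s|>s_0)=2\ln\coth(s_0/2)$. The integrand is purely
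oscillating, so the same contour rotation shows that the series converges for
every $\eta$. The NLO correction is non-negative for $z^2\le3/5$. With the
35~GeV threshold of Ref.~\cite{Alioli}, the symmetric cut $P>46$~GeV therefore
makes the LL part of the NLO cross section positive at each $P$ and each $\dy$.
In particular, that cross section decreases when the cut on $P$ is raised.

The cancellation of the parton densities survives if they are evaluated at the
exact momentum fractions, summed over all partons, as in
Refs.~\cite{OS,ADFSS}. At fixed steps and $\dy$, the exact
$\ln\sqrt{x_ax_b}$ and $\frac12\ln(x_a/x_b)$ differ from $\ln P$ and
$(y_a+y_b)/2$ by constants. Equation~\eqref{eq:master} becomes
\begin{equation}
\label{eq:exactx}
P^2d\sigma=\frac{\pi}{2}C_A^2\as^2\,F(x_a)F(x_b)\,
d\ln x_a\,d\ln x_b\,d\dy\;16^\eta\,d\Prob\,.
\end{equation}
Events selected on the exact $x_a$, $x_b$ and $\dy$, and weighted by $p_ap_b$,
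thus again follow $\Prob$, when the scales are tied to these three variables.

\section{Probing higher-order corrections: rapidity evolution versus hardness ordering}
\label{sec:compare}

We first compute the observables of Ref.~\cite{Alioli} for the
selection~\eqref{eq:sel}, counting as additional jets the gluons with
$|k_i|>zP$. No separate threshold is imposed here on the tagging jets. By
eq.~\eqref{eq:char} and Markov's inequality, such a threshold would remove a
fraction of the events smaller than $2z^{2c}e^{\eta\Psi_0(c)}$, for any $0<c<1$.

Single out a gluon at rapidity $y$. The other steps still form the same Poisson
process. If $S_1$ and $S_2$ are the sums of their $s_i$ on the forward and the
backward side, then $|k|/P=\kappa\,e^{(S_1-S_2)/2}$. The two sums are independent
and symmetric, so $S_1-S_2$ has the same law as $S$, whatever the value of $y$.
The jet density between the tagging jets is therefore exactly flat in rapidity,
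for every threshold, and
$\langle\sum_i(|k_i|/P)^{2\gamma}\rangle=\eta V(\gamma)e^{\eta\Psi_0(\gamma)}$.
A Mellin inversion along ${\rm Re}\,\gamma=c$ gives
\begin{equation}
\label{eq:njets}
\langle{\rm jets}\rangle
=2+\eta\int\frac{d\gamma}{2\pi i\,\gamma}\,z^{-2\gamma}\,V(\gamma)\,e^{\eta\Psi_0(\gamma)}
=2+\eta\ln\frac{16}{z^2}+O(z^{2c})\,.
\end{equation}
The second form follows on moving the contour to ${\rm Re}\,\gamma=-c$, across
the double pole at $\gamma=0$.

For small $z$ we may set $\lambda=zP$ in eq.~\eqref{eq:LL}. Its $n=0$ term is
then the exclusive two-jet cross section, $z^{2\eta}d\sigma_{\rm Born}$.
Dividing by eq.~\eqref{eq:exp}, we obtain
\begin{equation}
1-\frac{\sigma_3^{\rm incl}}{\sigma_2^{\rm incl}}\simeq
\left(\frac{z^2}{16}\right)^{\eta}\qquad(z\to0)\,.
\end{equation}
The azimuthal angle between the tagging jets is
$\phi_{\rm fb}=\pi+\sum_i\varphi_i$, so eq.~\eqref{eq:char} gives
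\begin{equation}
\langle\cos(\pi-\phi_{\rm fb})\rangle=16^{-\eta}\,,\qquad
\langle\cos2(\pi-\phi_{\rm fb})\rangle=e^{-4\eta}\,.
\end{equation}
These two averages were obtained in Ref.~\cite{Prygarin} as properties of the
random walk. The selection~\eqref{eq:sel} makes them hadronic observables at
finite $\dy$.

We now turn to the ratio $R$, for which no special selection is needed. Reflect
the rapidities of all the steps, $y_i\to y_a+y_b-y_i$, keeping their values
$(s_i,\varphi_i)$. The law $\Prob$ is unchanged, because its intensity is
uniform in $y$. The sum of the steps is unchanged too, so the momenta of both
tagging jets, and all other factors in eq.~\eqref{eq:master}, stay the same. The
steps that lay behind a given point now lie ahead of its mirror image. The
cross section at fixed tagging-jet momenta is therefore invariant under
\begin{equation}
\label{eq:mirror}
q(y)\;\to\;\frac{q_a\,q_b}{q(y_a+y_b-y)}\,.
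\end{equation}
At the midpoint $|q_c|\to p_<\,p_>/|q_c|$, which exchanges valleys and peaks.
Hence
\begin{equation}
\label{eq:one}
R(\eps)=1
\end{equation}
for all $\eps$ and $\eta$, for any parton densities and for any cuts on the
tagging jets. It also holds for the weighted sample of eq.~\eqref{eq:exactx}.
As a check, at lowest order one gluon is emitted in each half of the interval,
with weight $d^2q_c/(|q_c-q_a|^2|q_b-q_c|^2)$. This is indeed invariant under
$q_c\to q_aq_b/q_c$.

The reflection is the classical time-reversal property of random
walks~\cite{Bertoin}, and the inversion of $q$ belongs to the dual conformal
symmetry of the BFKL kernel~\cite{GGS}. Local maxima and minima of the exchanged
momentum have been discussed in the linked dipole chain model~\cite{GM}. We are
not aware of an earlier use of these facts as a counting test.

Valleys and peaks are not rare. With the selection~\eqref{eq:sel} the two halves
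of the interval are independent, so each class makes up a fraction $T^2$ of the
events, where
\begin{equation}
T=\int_{{\rm Re}\,\gamma=c}\frac{d\gamma}{2\pi i\,\gamma}\,
\eps^{\gamma}\,e^{\eta\Psi_0(\gamma)/2}
=\frac\eta2\ln\frac{1+\eps}{1-\eps}+O(\eta^2)
\end{equation}
is the probability that $\sum s_i>\ln(1/\eps)$ in one half. At lowest order,
$T^2\approx3\%$ for $\eta=1/2$ and $\eps=1/3$. In the NLO calculation, and after
the first {\tt POWHEG} emission, there are at most three partons. Then $q_c$
equals $q_a$ or $q_b$, and both classes are empty.

To compare with parton showers, we need to state what hardness ordering means
in the LL limit. Let $h_{\rm F}(y)$ and $h_{\rm B}(y)$ be the largest transverse
momenta among the partons forward and backward of $y$, tagging jets included,
and let $h=\min(h_{\rm F},h_{\rm B})$. A gluon softer than $h(y)$ is radiated by
colour lines that join harder partons on its two sides, and unitarity attaches
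a Sudakov factor to this radiation. A gluon harder than $h(y)$ is the outermost
parton when it is generated. It comes from the small-$x$ pole of the
initial-state splitting functions, which has no virtual counterpart. The
Sudakov factor at rapidity $y$ thus extends up to a scale of order $h(y)$.

This motivates the following definition. We call a description
\emph{hardness ordered} if it is obtained from eq.~\eqref{eq:LL} by two changes:
\begin{enumerate}
\item In the exponential, $|q(y)|$ is replaced by a scale $Q(y)$ with
$h(y)/\xi\le Q(y)\le\xi\,h(y)$.
\item Each emission is multiplied by a factor $w_i$ with
$|\ln w_i|\le\min\{1,|k_i|/h(y_i)\}\,\ln w$.
\end{enumerate}
The constants $\xi\ge1$ and $w\ge1$ are arbitrary. Within these limits, $Q(y)$
and $w_i$ may depend on the whole event. The first condition allows for
different ordering variables and scale choices. The second allows each hard
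emission to be wrong by a finite factor, as long as the soft limit is right.
The case $w=1$ represents a shower merged, in the spirit of Ref.~\cite{CKKW},
with tree-level matrix elements of all multiplicities.

Fix $y_a$ and $y_b$, and take the tagging jets in any bin with
$p_{\min}<p_{a,b}<p_{\max}$. We prove in the appendix that, for every
hardness-ordered description and every $\eta>0$, there is a constant $C$ such
that, for all sufficiently small $\eps$,
\begin{equation}
\label{eq:bound}
R(\eps)\le\frac{C}{B^2\!\left(\frac{\eta}{w}\ln\frac1\eps\right)}\,,\qquad
B(x)=\frac{I_1(2\sqrt x)}{\sqrt x}=\sum_{m\ge0}\frac{x^m}{m!\,(m+1)!}\,.
\end{equation}
Since $B^2(x)\simeq e^{4\sqrt x}/(4\pi x^{3/2})$ at large $x$, the ratio
vanishes faster than any power of $1/\ln(1/\eps)$. An additional event weight
bounded above and below by positive constants, such as a matching factor, only
changes $C$. For $w=1$ we also determine the constant in the double-logarithmic
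limit:
\begin{equation}
\label{eq:DL}
\limsup R\le\frac{1}{B^2(x)}\qquad\text{as }\eta\to0
\text{ at fixed }x=\eta\ln\frac1\eps>0\,.
\end{equation}

The origin of the difference is simple. A peak is a hard central scattering,
enhanced by the collinear evolution of both incoming partons, and both
descriptions contain this enhancement. In eq.~\eqref{eq:LL} a valley is enhanced
equally, because the virtual corrections are weak where $|q(y)|$ is small. A
Sudakov factor set by the hardness of the jets is unaffected by a cancellation
in their vector sum, so the density in $q_c$ stays finite at the origin, much as
in the Drell--Yan spectrum~\cite{PP}.

We can also find the order at which the difference begins. Take $w=1$ and $Q$
equal to a constant multiple of $h$. The constant cancels in $R$. Relative to
eq.~\eqref{eq:LL}, each event is then weighted by $e^{-X}$, with
$X=\ab\int dy\,\ln(h^2/|q|^2)$. By eq.~\eqref{eq:one},
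$R=\langle e^{-X}\rangle_{\rm valley}/\langle e^{-X}\rangle_{\rm peak}$.
To first order in $\eta$ the averages run over four-parton events, with one
gluon distributed uniformly in each half.

In a peak, $h=|q|\,[1+O(\eps)]$ everywhere. In a valley the same is true, except
between the two gluons. That interval has mean length $\dy/2$, and there
$h=p_<[1+O(\eps)]$. Moreover $q_c$ is uniform on its disc up to $O(\eps)$, so
$\langle\ln(p_<^2/|q_c|^2)\rangle=2\ln(1/\eps)+1+O(\eps)$. Therefore
\begin{equation}
\label{eq:first}
R(\eps)=1-\eta\left[\ln\frac1\eps+\frac12+O(\eps)\right]+O(\eta^2)\,.
\end{equation}
The discrepancy is a term of order $\as^5$ in the cross section. It lies beyond
next-to-next-to-leading order for dijets, which like every fixed order obeys
eq.~\eqref{eq:one} in the LL limit.

As an indication of its size, take $\eta=1$ and $\eps=1/e$. The first-order
correction in eq.~\eqref{eq:first} is then of order one, and the right-hand side
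of eq.~\eqref{eq:DL} is 0.40. These values are not in the asymptotic regime, so
they are an estimate and not a bound.

\section{Conclusions}
\label{sec:concl}

Reference~\cite{Alioli} and later studies identified distributions on which
particular shower and high-energy programs disagree. We have shown that, in the
LL limit, the two mechanisms can be separated independently of their
implementation. Rapidity evolution produces exactly as many valleys as peaks in
the exchanged transverse momentum. No hardness-ordered description does so,
whatever its scale choices and however many tree-level matrix elements it
includes, and the mismatch grows without bound as $\eps$ decreases.

We have also shown that symmetric and asymmetric cuts on the tagging jets both
give a divergent LL series for $\ab\dy>1/2$. A selection on the geometric mean
gives a series that always converges, cancels the parton densities, and makes
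the observables of Ref.~\cite{Alioli} calculable analytically.

Several effects lie outside these results. Our definition of hardness ordering
abstracts the structure of a shower, and we have not derived it from the
algorithm of any specific program. It does not cover schemes such as CCFM, whose
form factors depend on the exchanged momentum. The running of the coupling, the
NLO jet vertices and terms suppressed at large $\dy$ will correct
eq.~\eqref{eq:one}, increasingly so at small $\eps$. Double parton scattering,
although suppressed by a power of the jet momentum, populates the valley region
and must be subtracted. Finally, $q_c$ has to be measured with a resolution
better than $\eps p_<$. These considerations favour hard tagging jets and
moderate $\eps$, and a simulation is needed to find the best values for a
measurement.

\appendix
\section{The valley and peak cross sections with hardness ordering}

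In this appendix we prove eqs.~\eqref{eq:bound} and~\eqref{eq:DL}. We measure
rapidity inwards from a tagging jet in units of $1/\ab$, so that each half of
the interval has length $t=\eta/2$.

\subsection{An auxiliary chain}

Consider emissions on an interval of length $\tau$, with the weight
\begin{equation}
\prod_i\left[d\tau_i\,\frac{d^2k_i}{\pi|k_i|^2}\right]
\exp\left[-\int_0^\tau d\tau'\,\ln\frac{r^2(\tau')}{\lambda^2}\right],
\end{equation}
where $r(\tau')$ is the largest among a starting scale $p$ and all earlier
$|k_i|$. A running maximum of this kind was used in Ref.~\cite{Webber}. We call
an emission a \emph{record} if it raises $r$. For given records, the exponential
exactly normalizes the other emissions, which form an isotropic Poisson process
with $|k|<r$. The weight of $m$ records below a scale $\Lambda$ is
$(\tau\ell)^m/m!^2$, with $\ell=\ln(\Lambda^2/p^2)$, since they are ordered both
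in rapidity and in $|k|$.

Now multiply each record by $w^{\pm1}$ and every other emission by
$w^{\pm|k|/r}$. The total weight of the configurations with $r(\tau)<\Lambda$
becomes, for $\lambda\to0$,
\begin{equation}
\label{eq:Z}
Z_\pm(\tau,\ell)=I_0\!\left(2\sqrt{w^{\pm1}\tau\ell}\right)
\exp\left[2\tau\int_0^1\frac{du}{u}\left(w^{\pm u}-1\right)\right].
\end{equation}
We use two properties. First, $Z_+$ grows more slowly than any power of
$\Lambda$. Second, the exponential in $Z_-$ is at least $w^{-2\tau}$, because
$1-w^{-u}\le u\ln w$.

\subsection{Upper bound for valleys}

At fixed emissions, the valley condition confines $q_a$ to a disc of area
$\pi\eps^2p_{\max}^2$. It also implies that the sum of the $k_i$ in each half
has modulus below $2p_{\max}$. The prefactor of eq.~\eqref{eq:LL} is bounded in
the bin. It thus suffices to bound the emission weight, independently of $q_a$,
by an expression whose integral over this region is finite.

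Events with all $|k_i|\le p_{\min}$ contribute at most
$\xi^{2\eta}Z_+(\eta,0)$, since $h\ge p_{\min}$. In any other event, let $k_*$ be
the hardest emission. Run an auxiliary chain from each tagging jet up to $k_*$,
with starting scale $p_{\min}$. Along both chains $h\ge r$. The weight is
therefore at most $\xi^{2\eta}w\,d\tau_*\,d^2k_*/(\pi|k_*|^2)$ times the weights
of the two chains, taken with the upper sign.

Let $M$ be the larger of the two final values of $r$. Then $|k_*|\ge M$, and at
fixed values of the other emissions $k_*$ lies in a disc of radius $2p_{\max}$.
Its integral is at most $4p_{\max}^2/M^2$. The weight of the configurations with
$M<\Lambda$ is at most $Z_+^2(\eta,\ell)$, so the remaining integral of $1/M^2$
converges. Hence
\begin{equation}
\label{eq:valley}
\sigma_{\rm valley}\le C_1\,\eps^2\,,
\end{equation}
with $C_1$ independent of $\eps$.

\subsection{Lower bound for peaks}

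We work at fixed $q_a$ and $q_b$, and denote by $G$ the emission weight per unit
$d^2q_b$, without the prefactor of eq.~\eqref{eq:LL}. Choose $0<\delta\le1/2$
with $(1+\eta)\delta^2<1$, and let $\eps<\delta^2$. For each $q_c$ with
$|q_c|>p_>/\eps$ set $\Lambda=\delta^2|q_c|$, which exceeds $p_>$.

All weights are positive, so we may discard configurations. In the forward half
we keep those in which exactly one emission $k$, at position $\tau$, is harder
than $\Lambda$, and in which $J=q_a+\sum_{\rm others}k_i$ satisfies
$|J|\le\delta|q_c|$. We do the same in the backward half. Since $k=q_c-J$,
\begin{equation}
\label{eq:krange}
\Lambda<(1-\delta)|q_c|\le|k|\le(1+\delta)|q_c|\,.
\end{equation}
Before $\tau$, the scale $h$ equals the running maximum $r$ started at $p_a$.
Between $\tau$ and the midpoint, $\Lambda<h\le(1+\delta)|q_c|$. The weight of the
forward half, per unit $d\tau\,d^2q_c$, is then at least the product of the
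following factors:
\begin{enumerate}
\item $\xi^{-2t}$, from $Q\le\xi h$;
\item $Z_-(\tau,\ell)$, with $\ell=\ln(\Lambda^2/p_a^2)$, from the chain before
$\tau$;
\item $1/[\pi w(1+\delta)^2|q_c|^2]$, from the emission $k$;
\item $w^{-2(t-\tau)}[\delta^2/(1+\delta)]^{2t}$, from the emissions below
$\Lambda$ after $\tau$, each weighted by $w^{-|k_i|/\Lambda}$, together with the
Sudakov factor of that interval;
\item the probability that $|J|\le\delta|q_c|$, in the normalized ensemble of the
emissions in items 2 and 4.
\end{enumerate}

To bound the last factor, note that the azimuths are independent and uniform,
so $\langle|J|^2\rangle=p_a^2+\langle\sum|k_i|^2\rangle$. The emissions that are
not records have intensity at most $d\tau\,d^2k/(\pi|k|^2)$ below $\Lambda$, and
contribute at most $t\Lambda^2$. Given that there are $m$ records, their values
of $\ln|k|^2$ are $m$ uniform points in an interval of length $\ell$, and
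contribute at most $m\Lambda^2/\ell$. The law of $m$ is proportional to
$(\tau\ell/w)^m/m!^2$. Since $m/m!^2\le1/(m-1)!^2$, we have
$\langle m\rangle\le t\ell$. Altogether
$\langle|J|^2\rangle\le(1+\eta)\Lambda^2$. By Markov's inequality, the last
factor is at least $1-(1+\eta)\delta^2$.

We now use $\int_0^td\tau\,I_0(2\sqrt{\tau\ell/w})=t\,B(t\ell/w)$ and
$t\ell\ge\eta\ln(\delta^2/\eps)$. Each half contributes at least
\begin{equation}
\frac{c_\delta\,t}{\pi|q_c|^2}\,B\!\left(\frac\eta w\ln\frac{\delta^2}{\eps}\right),
\qquad
c_\delta=\frac{\left[1-(1+\eta)\delta^2\right]\delta^{2\eta}}
{(1+\delta)^{2+\eta}\,w^{1+\eta}\,\xi^{\eta}}\,.
\end{equation}
Multiplying the two halves and integrating over $|q_c|>p_>/\eps$, we find
\begin{equation}
\label{eq:peak}
G_{\rm peak}\ge\frac{t^2\eps^2}{\pi p_>^2}\;c_\delta^2\,
B^2\!\left(\frac\eta w\ln\frac{\delta^2}{\eps}\right).
\end{equation}
We integrate this over the bin and combine it with eq.~\eqref{eq:valley}. Since
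$B(x-a)/B(x)\to1$ as $x\to\infty$ at fixed $a$, eq.~\eqref{eq:bound} follows.

\subsection{The constant for exact tree-level matrix elements}

Let $w=1$ and $\eta<2$. Replacing $Q(y)$ by its lower bound $Q_0=p_</\xi$
increases every weight and makes the emissions independent. In impact-parameter
space they exponentiate, and for $\lambda\to0$ each half gives
$[4e^{-2\gamma_E}/(Q_0^2b^2)]^t$. For $t<1$ this is integrable at $b=0$. Its
Fourier transform is the weight for a total emitted momentum $K$,
\begin{equation}
g(K)=\frac{t\,D(t)}{\pi|K|^2}\left(\frac{|K|^2}{Q_0^2}\right)^{t},\qquad
D(t)=e^{-2\gamma_Et}\,\frac{\Gamma(1-t)}{\Gamma(1+t)}\,.
\end{equation}
This function decreases with $|K|$, and in a valley
$|q_c-q_{a,b}|\ge(1-\eps)p_{a,b}$. Hence
\begin{equation}
\label{eq:valley2}
G_{\rm valley}\le\int_{|q_c|<\eps p_<}\!\!d^2q_c\;g(q_c-q_a)\,g(q_b-q_c)
\le\frac{t^2\eps^2}{\pi p_>^2}\;
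\frac{D^2(t)\,\xi^{2\eta}}{(1-\eps)^{4-2\eta}}\left(\frac{p_>}{p_<}\right)^{\eta}.
\end{equation}
Now let $\eta\to0$ at fixed $\delta$ and fixed $x=\eta\ln(1/\eps)$. The factor
multiplying $t^2\eps^2/(\pi p_>^2)$ in eq.~\eqref{eq:valley2} tends to one,
uniformly in the bin. The corresponding factor in eq.~\eqref{eq:peak} tends to
$B^2(x)(1-\delta)^2/(1+\delta)^2$. Taking the ratio, and then $\delta\to0$,
proves eq.~\eqref{eq:DL}.

\end{document}
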